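\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4-1}
\newcommand{\eLP}{\epsilon_{\textrm{LP}}}

\begin{document}

\title{Low-momentum dynamic structure factor of a unitary Fermi gas across
the superfluid transition: A dynamic scaling description}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the low-momentum dynamic structure factor of a homogeneous unitary
Fermi gas in a form that holds through the superfluid transition, where the
dissipative two-fluid theory fails. The derivation combines an exact
representation of the density response with the known scaling laws of the
$\lambda$ transition. Scale invariance removes the mechanism that dominates
the critical attenuation of first sound in helium. The damping is set instead
by the thermal conductivity at the sound frequency. At $T_c$ the first sound
width varies with momentum as $k^{5/3}$, compared with $k^{2}$ in
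hydrodynamics and approximately $k$ in helium. The line is shifted upward by
$1/(2\sqrt{3})$ of its width, and the spectrum outside the central peak is an
explicit function with one amplitude. A sum rule expresses the superfluid
density through first sound widths and shows that the width exceeds its
critical value somewhere above $T_c$. The hydrodynamic line widths fail in a
temperature window parametrically wider than the one in which the correlation
length exceeds the wavelength.
\end{abstract}

\maketitle

\section{Introduction}

The low-momentum dynamic structure factor of a superfluid contains two sound
modes, whose positions measure its thermodynamics and whose widths measure its
transport coefficients \cite{Hohenberg1965}. Near the $\lambda$ point of
$^{4}$He both widths become anomalous. That of second sound established the
theory of dynamic scaling \cite{Ferrell1967,Hohenberg1977}. That of first
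sound is dominated by a divergent bulk viscosity. A compression moves the
liquid relative to the $\lambda$ line, and the order parameter follows with a
delay \cite{Landau1954,Ferrell1980,Pankert1989}. The resulting width at the
transition is almost linear in the momentum $k$.

For the unitary Fermi gas, Hu, Zou and Liu \cite{Hu2018} calculated the
dynamic structure factor from the dissipative two-fluid equations. They found
a strong increase of the first sound width across the transition, and showed
how the shear viscosity $\eta$ and the thermal conductivity $\kappa$ can be
read from the line widths. Measurements in box traps have since been analyzed
with the same hydrodynamic theory \cite{Patel2020,Li2022,Yan2024}. They show
a rise of the second sound diffusivity toward $T_c$ \cite{Li2022} and a peak
at $T_c$ \cite{Yan2024}, which signal critical fluctuations. These lie
outside a theory with frequency-independent transport coefficients.

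Later calculations do not supply the missing description of first sound. The
static conductivity above $T_c$ was obtained in Ref.~\cite{Frank2020}. The
transport coefficients of the superfluid are now known at weak coupling, with
the critical region excluded \cite{Taillat2026}. Critical dynamics has been
simulated with the unitary gas in view \cite{Chattopadhyay2026}, in a model
from which first sound is eliminated. The helium result cannot be carried
over either, because the bulk viscosities that respond to a uniform
compression vanish at unitarity \cite{Son2007}.

The aim of this work is to obtain the density response at and around $T_c$,
including first sound. The main results are the response function
(\ref{eq:uniform}), the first sound dispersion (\ref{eq:pole}), the $k^{5/3}$
law (\ref{eq:width}) with its line shape (\ref{eq:shape}), and the sum rule
(\ref{eq:sumrule}). Our starting formula is exact. To evaluate it near $T_c$
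we take as given the renormalization-group description of the $\lambda$
transition, stated in Sec.~\ref{sec:inputs}. The results are therefore
asymptotic laws of that universality class, rather than mathematical theorems
about the microscopic Hamiltonian. One universal amplitude and the universal
crossover functions are not calculated exactly.

The closest earlier theory is that of Pankert and Dohm \cite{Pankert1989}, who
coupled first sound to the critical dynamics of helium and kept heat
conduction along with the dominant bulk relaxation. We also borrow two ideas
from the theory of superconductors. One is the universal phase of the critical
conductivity \cite{Fisher1991,Dorsey1991}. The other is the missing-area sum
rule \cite{Ferrell1958}, whose form near a quantum critical point was given in
Ref.~\cite{Lucas2017}. To our knowledge, the resulting laws for sound in a
scale-invariant superfluid have not been derived before.

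Section II derives the exact form of the response. Section III finds which of
its ingredients are singular at $T_c$ and where hydrodynamics fails.
Section IV gives the spectrum and the sum rule. Section V discusses deviations
from unitarity, the size of the effect and the extraction of transport
coefficients, and Sec.~VI concludes.

\section{Generalized hydrodynamic theory}

Consider a spin-balanced gas of atoms of mass $m$, with number density $n$,
mass density $\rho=mn$, pressure $P$ and entropy per unit mass $s$. A weak
potential $m\phi\,e^{ikx-i\omega t'}$, where $t'$ is time, produces the
density change $\delta n=\chi_{nn}m\phi$. The dynamic structure factor is
\begin{equation}
S(k,\omega)=-\frac{\textrm{Im}\,\chi_{nn}(k,\omega+i0^{+})}
{\pi n\left(1-e^{-\hbar\omega/k_BT}\right)}.\label{eq:S}
\end{equation}
All frequencies of interest satisfy $\hbar|\omega|\ll k_BT$.

\subsection{The exact form of the density response}

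We use the projection method of Mori \cite{Mori1965,Forster1975}. Let
$\hat\rho$, $\hat\jmath$ and $\hat e$ be the Fourier components of the
densities of mass, longitudinal momentum and energy. The static susceptibility
per unit volume, $(A|B)$, is a scalar product. The Liouville operator, defined
by $\dot A=-iLA$, is Hermitian in it. The conservation laws are
\begin{equation}
L\hat\rho=k\hat\jmath,\qquad L\hat\jmath=k\hat\Pi,\qquad
L\hat e=k\hat\jmath_e,
\end{equation}
where $\hat\Pi$ is the $xx$ component of the momentum flux. The $f$-sum rule
gives $(\hat\jmath|\hat\jmath)=\rho$. We define the heat density and the heat
current by
\begin{equation}
\hat h=\hat e-w\hat\rho,\qquad \hat q=\hat\jmath_e-w\hat\jmath,\qquad
w=(\hat\jmath|\hat\jmath_e)/\rho .
\end{equation}
The number $w$ is given by an equal-time commutator and equals the enthalpy
per unit mass up to $O(k^2)$. Since $L$ is Hermitian,
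\begin{equation}
(\hat\rho|\hat\Pi)=(\hat\jmath|\hat\jmath)=\rho,\qquad
(\hat h|\hat\Pi)=(\hat q|\hat\jmath)=0.\label{eq:overlaps}
\end{equation}
Operators of opposite parity under time reversal are orthogonal.

Let $\mathcal{P}$ project onto $\hat\rho$, $\hat\jmath$ and $\hat h$, and let
$\mathcal{Q}=1-\mathcal{P}$. The relations
\begin{equation}
\mathcal{P}\hat\Pi=v_s^2\hat\rho+G\hat h,\qquad
(\hat h|\hat h)=\rho Tc_p\label{eq:statics}
\end{equation}
define three functions of $k$. At $k\to0$ they are the adiabatic sound
velocity $v_s$, the Gr\"uneisen parameter $G$ and the specific heat $c_p$ per
unit mass. Equation (\ref{eq:overlaps}) implies
$(\hat\rho|\hat h)=-G\rho Tc_p/v_s^2$. We also write
\begin{equation}
\eLP=\frac{G^2Tc_p}{v_s^2},\qquad\gamma=1+\eLP,\qquad c_v=\frac{c_p}{\gamma},
\end{equation}
so that $\eLP$ is the Landau-Placzek ratio.

Denote the three densities by $A_a$ and their currents by
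$J_a=(\hat\jmath,\hat\Pi,\hat q)$, with $a=\rho,j,h$. Define forces $f_b$
through $\delta A_a=\sum_b(A_b|A_a)f_b$. The Mori equations, which are exact
in linear response, read
\begin{align}
\omega\,\delta A_a&=k\sum_b\left[(A_b|J_a)-ikK_{ab}\right]
\left(f_b+\phi\,\delta_{b\rho}\right),\label{eq:Mori}\\
K_{ab}&=i\left(\mathcal{Q}J_b\big|
(\omega-\mathcal{Q}L\mathcal{Q})^{-1}\mathcal{Q}J_a\right).
\end{align}
Kernels with an index $\rho$ vanish, since $\mathcal{Q}\hat\jmath=0$. The
diagonal kernels define a viscous and a thermal diffusivity,
\begin{equation}
D_\eta(k,\omega)=\frac{K_{jj}}{\rho},\qquad
D_T(k,\omega)=\frac{K_{hh}}{\rho Tc_p}.
\end{equation}
As $k\to0$ the projected densities are conserved and $K_{hh}/T$ becomes the
Kubo thermal conductivity $\kappa(\omega)$.

Equations (\ref{eq:overlaps}) and (\ref{eq:statics}) give
$\rho f_\rho=v_s^2\delta\rho+G\delta h$ and
$\delta h=\rho Tc_p(f_h-Gf_\rho/v_s^2)$. These can be rewritten as
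\begin{align}
\delta h&=Tc_v(\rho f_h-G\delta\rho),\\
\rho f_\rho&=(v_s^2/\gamma)\delta\rho+GTc_v\,\rho f_h .
\end{align}
The $\rho$ component of Eq.~(\ref{eq:Mori}) is
$\omega\delta\rho=k\rho f_j$. With
$Y_{ab}=1-ikK_{ab}/(\rho GTc_v)$, the $h$ and $j$ components then become
\begin{gather}
(\omega+i\gamma D_Tk^2)\rho f_h=\omega GY_{hj}\delta\rho,\\
\Big(\frac{\omega^2}{k^2}+i\omega D_\eta-\frac{v_s^2}{\gamma}\Big)\delta\rho
=GTc_vY_{jh}\,\rho f_h+\rho\phi .
\end{gather}
Eliminating $f_h$ and setting $Y=Y_{jh}Y_{hj}$, we obtain
\begin{equation}
\frac{nk^2}{m\chi_{nn}}=\omega^2+iD_\eta k^2\omega
-\frac{v_s^2k^2}{\gamma}
\Big[1+\frac{\eLP Y\omega}{\omega+i\gamma D_Tk^2}\Big].\label{eq:exact}
\end{equation}

This holds at every temperature. We have not projected out the superfluid
velocity, because it ceases to be a good variable at $T_c$. Superfluidity
appears instead as a pole of the kernel. The ideal two-fluid equations give
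$q=Ts\rho_sW$ and $\dot W=-(\rho/\rho_n)s\,\partial_xT$, where $W$ is the
velocity of the normal fluid relative to the superfluid, and $\rho_n$ and
$\rho_s$ are their densities. Hence
\begin{equation}
\kappa(\omega)\simeq\frac{Ts^2\rho\rho_s}{\rho_n}\,\frac{1}{-i\omega}
\qquad(\omega\to0).\label{eq:Goldstone}
\end{equation}
With this pole, $D_\eta=0$ and $Y=1$, Eq.~(\ref{eq:exact}) is Landau's
response function with its two sounds.

\subsection{The consequences of scale invariance}

For a zero-range interaction with scattering length $a_s$, the integrated
trace of the momentum flux is $2H+\hbar^2\mathcal{C}/(4\pi ma_s)$. Here $H$ is
the Hamiltonian and $\mathcal{C}$ is the contact operator \cite{Fujii2018}.
At unitarity, therefore,
\begin{equation}
\hat\Pi=\tfrac{2}{3}\hat e+\hat\pi,\label{eq:Ward}
\end{equation}
where $\hat\pi$ is a component of a traceless tensor, up to terms with two
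gradients. Isotropy gives $\mathcal{P}\hat\pi\to0$ as $k\to0$. Comparing with
Eq.~(\ref{eq:statics}) and using $w=5P/2\rho$, we find in this limit
\begin{equation}
G=\frac23,\qquad v_s^2=\frac{5P}{3\rho},\qquad
\eLP D_T=\frac{4T\kappa(\omega)}{15P}.\label{eq:unitary}
\end{equation}
The singular specific heat appears in none of these expressions.

Physically, $s$ depends only on $T/T_F$, with $T_F$ the Fermi temperature.
The transition line is thus an adiabat, and an adiabatic compression does not
move the gas toward it or away from it.

\section{Critical vs hydrodynamic}

\subsection{Critical relaxation rate}\label{sec:inputs}

Let $t=T/T_c-1$. On both sides of the transition we define a velocity, a
length and a rate from the superfluid density at reduced temperature $-|t|$:
\begin{equation}
c_2^2=\frac{Ts^2\rho_s}{\rho c_p},\quad
\xi=\frac{4m^2k_BT}{\hbar^2\rho_s},\quad
\omega_\xi=\frac{c_2}{\xi}=\frac{g}{\xi^{3/2}}.
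\end{equation}
They are the second sound velocity, the correlation length and the critical
relaxation rate. The constant $g$ is fixed by the equation of state,
\begin{equation}
g^2=\frac{4m^2k_BT^2s^2}{\hbar^2\rho c_p}.
\end{equation}
The critical fluctuations that control a kernel have the size
\begin{equation}
b=\min\{\xi,\;k^{-1},\;(g/|\omega|)^{2/3}\}.
\end{equation}
Orders of magnitude below are in Fermi units.

We use three standard results for the $\lambda$ transition.

(i) The statics is that of the three-dimensional XY model, with
$\xi\propto|t|^{-\nu}$, $\nu\simeq0.672$ and specific heat exponent
$\alpha\simeq-0.015$ \cite{Campostrini2006}. Since $\alpha<0$, $c_p$ stays
finite and the conserved densities have scaling dimension $3/2$. Among the
phase-invariant fields built from the order parameter $\psi$, the leading
scalar, vector and traceless tensor have dimensions \cite{Poland2019}
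\begin{equation}
\Delta_0=\frac{1-\alpha}{\nu}\simeq1.51,\qquad\Delta_1=2,\qquad\Delta_2=3.
\end{equation}
They are $|\psi|^2$, the supercurrent and the stress tensor of $\psi$.

(ii) The dynamics is that of model F, with exponent $z=3/2$
\cite{Ferrell1967,Halperin1976,Hohenberg1977}. As $b\to\infty$,
\begin{equation}
D_T(k,\omega)\simeq c_2\xi\,\Phi_\pm(k\xi,-i\omega/\omega_\xi).
\label{eq:scaling}
\end{equation}
The sign is that of $t$, and the universal functions $\Phi_\pm$ are smooth in
$k^2$ at $\omega\ne0$. More generally, if two currents have leading scaling
fields of dimensions $\Delta$ and $\Delta'$, the critical part of their kernel
is
\begin{equation}
K\sim b^{\,3+z-\Delta-\Delta'}\label{eq:counting}
\end{equation}
times a function of the scaling variables. The heat current contains the
supercurrent, so $K_{hh}\sim b^{1/2}$, as in Eq.~(\ref{eq:scaling}).

(iii) On scales short compared with $\xi$, phase-invariant correlations have
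a finite limit at $T_c$, with leading corrections proportional to $t$ and
$|t|^{1-\alpha}$. This is the short-distance expansion \cite{Fisher1968}. It
applies to a kernel at fixed $\omega\neq0$ with $\textrm{Im}\,\omega\ge0$.

Model F treats the pressure as relaxed on the scale of the critical
fluctuations. This requires $|\omega|\ll v_s/b$, which holds because
$|\omega|\le gb^{-3/2}$. The pressure wave at the probe momentum $k$ need not
be relaxed, but it has been projected out of the kernels. Equation
(\ref{eq:scaling}) therefore applies also at the first sound frequency.

We shall need the limits of $\Phi_\pm(u)\equiv\Phi_\pm(0,u)$. For $u\to0$,
$\Phi_+$ tends to a constant, while Eq.~(\ref{eq:Goldstone}) gives
$\Phi_-=1/u+O(1)$. For $u\to\infty$, (iii) requires that $\omega_\xi$ drop out
of Eq.~(\ref{eq:scaling}). Since $c_2\xi=g^{4/3}\omega_\xi^{-1/3}$, and
$|t|\propto|u|^{-1/z\nu}$ at fixed $\omega$,
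\begin{equation}
\Phi_\pm(u)=Cu^{-1/3}\left[1+O(|u|^{-1/z\nu})\right].\label{eq:largeu}
\end{equation}
The universal number $C$ is the same on both sides of $T_c$. It is positive,
because $\kappa(\omega)$ is real and positive on the upper imaginary axis.

\subsection{The remaining kernels}

In a generic fluid $\mathcal{Q}\hat\Pi$ contains $|\psi|^2$. Equation
(\ref{eq:counting}) then gives $K_{jj}\sim b^{z+\alpha/\nu}$, which is the
critical bulk viscosity of helium and far exceeds $K_{hh}$.

Equation (\ref{eq:Ward}) excludes this term. By isotropy a scalar can enter
$\hat\pi$ only with two gradients, which raises its dimension to at least
$7/2$. The gradient of the longitudinal velocity is removed by $\mathcal{Q}$.
Three fields of dimension 3 remain: the stress tensor of $\psi$, the gradient
of the supercurrent, and the product of two velocities. The first two
contribute $b^{z-3}$ to $K_{jj}$. The third relaxes hydrodynamically and gives
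the usual long-time tails \cite{Lebedev1981,Chafin2013}. These are of order
$|\omega|^{1/2}$ and $k^{1/2}$, hence at most $b^{-1/2}$. For the mixed
kernels Eq.~(\ref{eq:counting}) gives $b^{3+z-3-2}$. Thus
\begin{equation}
D_\eta=\frac{4\eta}{3\rho}+O(b^{-1/2}),\quad
K_{jh},K_{hj}=O(b^{-1/2}),\label{eq:small}
\end{equation}
with a shear viscosity $\eta$ that is finite at $T_c$.

The static overlaps of $\hat\pi$ with $\hat\rho$ and $\hat h$ have regular
parts of order $k^2$. Their singular parts scale as
$k^{\Delta_2+\Delta_0-3}=k^{\Delta_0}$ for $k\xi\gtrsim1$. For $k\xi\ll1$
they scale as $\xi^{-\Delta_0}(k\xi)^2$, since they vanish at $k=0$. The values
of $G$ and $v_s^2$ in Eq.~(\ref{eq:unitary}) therefore hold up to
$O(k^{3/2})$, uniformly in $t$.

Inserting these estimates in Eq.~(\ref{eq:exact}), where now
$Y=1+O(kb^{-1/2})$, we arrive at
\begin{equation}
\chi_{nn}\simeq\frac{nk^2/m}
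{\omega^2+i\dfrac{4\eta}{3\rho}k^2\omega
-\dfrac{5P}{3\rho}k^2\,\dfrac{\omega+iD_Tk^2}{\omega+i\gamma D_Tk^2}},
\label{eq:uniform}
\end{equation}
with $D_T$ given by Eq.~(\ref{eq:scaling}). Both sounds, on both sides of the
transition, are governed by this one critical function.

\subsection{Nature of sounds in three temperature windows}

For $|\omega|\ll v_sk$, Eq.~(\ref{eq:uniform}) reduces to
\begin{equation}
\chi_{nn}\simeq-\frac{n}{mv_s^2}
\left[1+\frac{\eLP D_Tk^2}{-i\omega+D_Tk^2}\right].
\end{equation}
This is the entropy response of model F, familiar from light scattering in
helium \cite{Hohenberg1976}. For $k\xi\ll1$ it describes a second sound
doublet or a diffusive peak. For $k\xi\gtrsim1$ it describes a central peak of
width $\sim gk^{3/2}$.

First sound probes the kernel at the much higher frequency $v_sk$, where
\begin{equation}
\frac{\omega}{\omega_\xi}=\frac{v_s}{c_2}\,k\xi\gg k\xi .
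\end{equation}
It thus leaves the hydrodynamic regime before the thermal mode does. The
conditions $v_sk=\omega_\xi$ and $k\xi=1$ define two reduced temperatures,
\begin{equation}
t_1\sim(k/k_F)^{1/z\nu},\qquad t_2\sim(k/k_F)^{1/\nu},
\end{equation}
where $k_F$ is the Fermi wavevector. The exponents are $0.99$ and $1.49$.

For $|t|\gg t_1$ both modes are hydrodynamic. For $t_2\ll|t|\lesssim t_1$ only
the thermal mode is, and for $|t|\lesssim t_2$ neither is. The viscous
criterion $\omega\eta/P\ll1$ of Ref.~\cite{Hu2018} is met in all three windows
as $k\to0$. It is not sufficient near $T_c$, even together with $k\xi\ll1$.

\section{Dynamic structure factor and sound attenuation near the transition}

\subsection{The first sound line}

Let $\omega$ be of order $v_sk$, so that $k=O(b^{-3/2})$. With
$D_T=O(b^{1/2})$, the ratio $D_Tk^2/\omega$ is $O(1/b)$ and we may expand
Eq.~(\ref{eq:uniform}) in it. Replacing $D_T(k,\omega)$ by $D_T(0,\omega)$
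makes a relative error $k^2b^2=O(1/b)$. Using Eq.~(\ref{eq:unitary}), we obtain
\begin{align}
\chi_{nn}&=\frac{nk^2/m}{\omega^2-v_s^2k^2+i\omega k^2\mathcal{D}},
\label{eq:high}\\
\mathcal{D}&=\frac{4\eta}{3\rho}
+\frac{v_s^2k^2}{\omega^2}\,\frac{4T\kappa(\omega)}{15P}+O(b^{-1/2}).
\label{eq:calD}
\end{align}
The remainder includes the terms in Eq.~(\ref{eq:small}) and the $k$
dependence of $v_s$.

The relative width of the line is $O(1/b)$, so $\mathcal{D}$ is constant
across it to the same accuracy. First sound is therefore a sharp Lorentzian
even at $T_c$. Its position $\omega_1$ and full width $\Gamma_1$ are given by
\begin{equation}
\omega_1-\frac{i\Gamma_1}{2}\simeq v_sk-\frac{ik^2}{2}
\left[\frac{4\eta}{3\rho}+\frac{4T}{15P}\,\kappa(v_sk)\right].
\label{eq:pole}
\end{equation}
To leading order the width has the scaling form
\begin{equation}
\Gamma_1\simeq\eLP\,c_2\xi\,k^2\,
\textrm{Re}\,\Phi_\pm(-iv_sk/\omega_\xi).\label{eq:widthscaling}
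\end{equation}

Two known limits check Eq.~(\ref{eq:pole}). For $v_sk\ll\omega_\xi$ above
$T_c$, it gives the hydrodynamic diffusivity $4\eta/3\rho+4T\kappa/15P$
\cite{Patel2020}. For $v_sk\ll\omega_\xi$ below $T_c$, the expansion parameter
is $c_2^2/v_s^2$, which is again $O(1/b)$. The pole (\ref{eq:Goldstone}) then
gives the two-fluid velocity $c_1^2\simeq v_s^2+\eLP c_2^2$ \cite{Hu2018}.

\subsection{$T=T_c$}

For $|t|\ll t_1$, Eq.~(\ref{eq:largeu}) gives
\begin{equation}
D_T(0,\omega)\simeq Cg^{4/3}\omega^{-1/3}e^{i\pi/6}\qquad(\omega>0).
\label{eq:DTc}
\end{equation}
The real and imaginary parts of Eq.~(\ref{eq:pole}) are then, as $k\to0$,
\begin{align}
\Gamma_1&\simeq\frac{\sqrt3}{2}\,C\,\eLP\,
\frac{g^{4/3}}{v_s^{1/3}}\,k^{5/3},\label{eq:width}\\
\omega_1-v_sk&\simeq\frac{\Gamma_1}{2\sqrt3}.\label{eq:shift}
\end{align}
Apart from $C$, the amplitude depends only on the equation of state. The
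sound diffusivity $\Gamma_1/k^2$ has no limit at $T_c$, but grows as
$k^{-1/3}$. Cutting off the divergence of the static conductivity at
$k\xi\sim1$ would give $k^{-1/2}$ and overestimate the width.

The spectrum away from resonance follows as well. Set
$\tilde\omega=\omega/v_sk$ and $\delta=\Gamma_1/v_sk$. By
Eq.~(\ref{eq:DTc}), the denominator in Eq.~(\ref{eq:high}) is
$v_s^2k^2[\tilde\omega^2-1+(i-1/\sqrt3)\,\delta\,\tilde\omega^{-4/3}]$ to
leading order. Equation (\ref{eq:S}) gives
\begin{equation}
S\simeq\frac{S_0\,\delta\,\tilde\omega^{-7/3}}
{\big(\tilde\omega^2-1-\delta\,\tilde\omega^{-4/3}/\sqrt3\big)^2
+\delta^2\tilde\omega^{-8/3}},\label{eq:shape}
\end{equation}
with $S_0=k_BT/(\pi\hbar mv_s^3k)$. This holds from $\omega\gg gk^{3/2}$ up to
and beyond the first sound line, for $\tilde\omega$ of order one. Between the
central peak and first sound, $S\propto k^2\omega^{-7/3}$. The amplitude of
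this wing is fixed by the first sound width with no free parameter.

Viscosity corrects these results by a relative amount $O(k^{1/3})$. Model F
also has corrections to scaling that decay very slowly, and its asymptotic $z$
may lie slightly above $3/2$ \cite{DeDominicis1978}. For a general order
parameter exponent $z$, Eq.~(\ref{eq:counting}) gives
$\kappa\propto(-i\omega)^{1/z-1}$, and Eq.~(\ref{eq:pole}) gives
\begin{equation}
\Gamma_1\propto k^{1+1/z},\qquad
\frac{\omega_1-v_sk}{\Gamma_1}=\frac12\cot\frac{\pi}{2z}.\label{eq:generalz}
\end{equation}
The dynamic exponent can thus be read from first sound in two ways, without
resolving the overdamped thermal mode.

\subsection{Temperature dependence of the width and a sum rule}

Let $F_\pm(u)=\Phi_\pm(u)-Cu^{-1/3}$. By causality, $F_\pm$ is analytic for
$\textrm{Re}\,u>0$. By Eq.~(\ref{eq:largeu}) it decays as
$|u|^{-1/3-1/z\nu}$, which is faster than $1/|u|$ because $\nu<1$.

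We integrate $F_\pm$ along the imaginary axis, pass the origin on a small
semicircle to its right, and close the contour in the right half-plane. The
large arc contributes nothing. The singularity $u^{-1/3}$ is integrable, so the
small semicircle picks up only the pole $1/u$ of $\Phi_-$ and contributes
$i\pi$ for $t<0$. Using $F_\pm(u^*)=F_\pm(u)^*$, we find
\begin{equation}
\int_0^\infty dy\,\textrm{Re}\,F_\pm(-iy)=-\frac{\pi}{2}\,\Theta(-t),
\label{eq:Fsum}
\end{equation}
where $\Theta$ is the step function.

By Eqs.~(\ref{eq:widthscaling}) and (\ref{eq:width}),
\begin{equation}
\Gamma_1(k,t)-\Gamma_1(k,0)\simeq
\frac{\eLP c_2^2k^2}{\omega_\xi}\,\textrm{Re}\,F_\pm(-iy),
\end{equation}
with $y=v_sk/\omega_\xi$. Since $\eLP c_2^2=4T^2s^2\rho_s/15P$,
Eq.~(\ref{eq:Fsum}) becomes
\begin{equation}
\int_0^\infty\!dk\,\frac{\Gamma_1(k,0)-\Gamma_1(k,t)}{k^2}
\simeq\frac{2\pi}{15}\,\frac{T^2s^2}{Pv_s}\,\rho_s(t),\label{eq:sumrule}
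\end{equation}
where $\rho_s(t)=0$ for $t>0$. The unknown amplitude, the crossover functions
and the specific heat have all dropped out. The integral refers to the scaling
form of the width. Cutting it off at a fixed small momentum changes it by
$O(|t|)$, which is asymptotically small compared with
$\rho_s\propto|t|^\nu$.

The same rule can be applied to a temperature scan at one momentum. At fixed
$k$ we have $dy/y=-z\nu\,d|t|/|t|$, so that on either side of $T_c$
\begin{equation}
\int_0^\infty\frac{d|t|}{|t|}\,
\frac{\Gamma_1(k,0)-\Gamma_1(k,t)}{\rho_s(-|t|)}
\simeq\frac{2\pi T^2s^2k}{15z\nu Pv_s}\,\Theta(-t).
\end{equation}

Below $T_c$ the width is therefore smaller on average than at $T_c$, by an
amount fixed by static quantities. Above $T_c$ the average difference is zero.
Now $\textrm{Re}\,F_+(-iy)$ is negative at small $y$, because $\Phi_+(0)$ is
finite. It must then be positive on some interval of $y$. For every small $k$
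there is consequently a range of temperatures \emph{above} $T_c$, with
$t\propto t_1$, in which the width exceeds its value at $T_c$. In helium, by
comparison, the attenuation maximum lies below the transition
\cite{Williams1970}.

\section{Discussions}

\subsection{Dependence on the scattering length}

At finite $a_s$ the momentum flux contains the contact density, with a
coefficient proportional to $1/a_s$. This scalar overlaps with $|\psi|^2$.
Equation (\ref{eq:counting}) then adds to the width at $T_c$ a helium-like term
\begin{equation}
\delta\Gamma_1\propto(k_Fa_s)^{-2}(k/k_F)^{1-\alpha/z\nu}.
\end{equation}
Neglecting the small $\alpha$, the $k^{5/3}$ term dominates for
\begin{equation}
|k_Fa_s|^{-3}\ll k/k_F\ll1 .
\end{equation}
An effective range $r_e$ acts in the same way, with $k_Fr_e$ in place of
$1/k_Fa_s$. Because of the third power, the lower limit requires no fine
tuning.

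\subsection{The crossover function and the size of the effect}

This subsection is approximate, and none of the results above depends on it.
The heat current carried by pairs is $-Ts$ times their mass current. For
$t\ge0$, the standard one-loop expression \cite{Halperin1976} in $d$ dimensions
is
\begin{equation}
D_T(0,\omega)\approx4g^2\!\int\!\frac{d^dp}{(2\pi)^d}\,
\frac{p_x^2}{(p^2+\xi_+^{-2})^2(2\gamma_p-i\omega)}.\label{eq:loop}
\end{equation}
Here $\xi_+$ is the correlation length of the pair field and $\gamma_p$ is its
relaxation rate.

To first order in $4-d$ we may set $d=4$ and
$\gamma_p=\gamma_0(1+p^2\xi_+^2)$. With $\Omega=-i\omega/2\gamma_0$ and
$X=1+p^2\xi_+^2$, the frequency dependence is contained in
\begin{align}
I(\Omega)&=\int_1^\infty dX\,\frac{(X-1)^2}{X^2}
\Big[\frac1X-\frac{1}{X+\Omega}\Big]\nonumber\\
&=\Big(1+\frac1\Omega\Big)^2\ln(1+\Omega)-\frac1\Omega-\frac32 .
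\end{align}
The logarithm at large $\Omega$ must reproduce the exponent $(4-d)/d$ that
follows from $z=d/2$. This fixes its coefficient and gives
\begin{equation}
\frac{\kappa(\omega)}{\kappa(0)}\approx
\exp\Big[-\frac{4-d}{d}\,I(\Omega)\Big].
\end{equation}
At $d=3$ this is an interpolation formula. It is causal and tends to a multiple
of $\Omega^{-1/3}$, with a relative correction $O(\Omega^{-1}\ln\Omega)$. It
therefore obeys the sum rule (\ref{eq:Fsum}), and it can be used in
Eq.~(\ref{eq:pole}) to fit widths above $T_c$.

For the order of magnitude at $T_c$, we evaluate Eq.~(\ref{eq:loop}) at $d=3$
with a noncritical rate $\gamma_p=D_\psi p^2$. The pair contribution to the
sound diffusivity is
\begin{equation}
\frac{\eLP g^2}{6\pi\sqrt{D_\psi v_sk}},\qquad
\eLP g^2=\frac{16m^2k_BT^3s^2}{15\hbar^2P}.
\end{equation}
We take $T_c\simeq0.167T_F$, $ms\simeq0.73k_B$ and $P\approx0.2nk_BT_F$
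\cite{Ku2012}, and assume $D_\psi\sim\hbar/m$. At $k=0.01k_F$ the result is
about $0.1\hbar/m$, compared with measured sound diffusivities of one to two
$\hbar/m$ \cite{Patel2020}. Present experiments should thus see the critical
term as an addition to a larger background. Its effective exponent should lie
between the values $z=2$ and $z=3/2$ in Eq.~(\ref{eq:generalz}). The pure power
law requires smaller momenta.

\subsection{Transport coefficients from line widths}

In the normal phase, Ref.~\cite{Hu2018} obtains the viscosity from
$\Gamma_1$ and the full width $W_2$ of the thermal peak as
$\eta_{\rm app}=(3\rho/4k^2)(\Gamma_1-\eLP W_2/2)$. For $t\gg t_2$ the thermal
peak is hydrodynamic, with $W_2=2k^2\kappa(0)/\rho c_p$. Equation
(\ref{eq:pole}) then gives
\begin{equation}
\eta_{\rm app}\simeq\eta-\frac{\rho T}{5P}
\left[\kappa(0)-\textrm{Re}\,\kappa(v_sk)\right].
\end{equation}
For $t_2\ll t\ll t_1$ the bracket is positive and grows as $t^{-\nu/2}$. The
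hydrodynamic analysis then produces a spurious drop of the viscosity toward
$T_c$, although both lines are Lorentzian.

The bias can be avoided by varying $k$ at fixed $\omega$. Off resonance,
Eqs.~(\ref{eq:high}) and (\ref{eq:calD}) show that
$(\omega^2-v_s^2k^2)^2S/k^4$ is linear in $k^2$. Its intercept gives $\eta$ and
its slope gives $\textrm{Re}\,\kappa(\omega)$.

\section{Conclusions}

We have extended the low-momentum dynamic structure factor of the unitary
Fermi gas from the two-fluid regime through the superfluid transition. Given
the scaling laws of the $\lambda$ transition, scale invariance leaves the
thermal conductivity as the only divergent kernel in the density response.
First sound stays sharp and measures this conductivity at its own frequency.

At $T_c$ this yields a width proportional to $k^{5/3}$, a universal ratio of
shift to width, and an explicit line shape. Around $T_c$ the widths obey a sum
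rule that contains only the superfluid density and the equation of state.

The amplitude $C$ and the functions $\Phi_\pm(u)$ remain to be calculated
accurately. They follow from the heat current correlation at zero momentum.
Simulations such as those of Ref.~\cite{Chattopadhyay2026} can therefore
determine the critical damping of first sound without including that mode.

\begin{thebibliography}{99}

\bibitem{Hohenberg1965} P. C. Hohenberg and P. C. Martin, Ann. Phys. (N.Y.)
\textbf{34}, 291 (1965).

\bibitem{Ferrell1967} R. A. Ferrell, N. Menyh\'ard, H. Schmidt, F. Schwabl, and
P. Sz\'epfalusy, Phys. Rev. Lett. \textbf{18}, 891 (1967).

\bibitem{Hohenberg1977} P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys.
\textbf{49}, 435 (1977).

\bibitem{Landau1954} L. D. Landau and I. M. Khalatnikov, Dokl. Akad. Nauk SSSR
\textbf{96}, 469 (1954).

\bibitem{Ferrell1980} R. A. Ferrell and J. K. Bhattacharjee, Phys. Rev. Lett.
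\textbf{44}, 403 (1980).

\bibitem{Pankert1989} J. Pankert and V. Dohm, Phys. Rev. B \textbf{40}, 10842
(1989); \textbf{40}, 10856 (1989).

\bibitem{Hu2018} H. Hu, P. Zou, and X.-J. Liu, Phys. Rev. A \textbf{97}, 023615
(2018), arXiv:1712.08320.

\bibitem{Patel2020} P. B. Patel, Z. Yan, B. Mukherjee, R. J. Fletcher,
J. Struck, and M. W. Zwierlein, Science \textbf{370}, 1222 (2020).

\bibitem{Li2022} X. Li \emph{et al.}, Science \textbf{375}, 528 (2022).

\bibitem{Yan2024} Z. Yan, P. B. Patel, B. Mukherjee, C. J. Vale,
R. J. Fletcher, and M. W. Zwierlein, Science \textbf{383}, 629 (2024).

\bibitem{Frank2020} B. Frank, W. Zwerger, and T. Enss, Phys. Rev. Research
\textbf{2}, 023301 (2020).

\bibitem{Taillat2026} P.-L. Taillat and H. Kurkjian, arXiv:2612.30425.

\bibitem{Chattopadhyay2026} C. Chattopadhyay, R. Maguire, J. Ott,
T. Sch\"afer, and V. V. Skokov, arXiv:2603.21479.

\bibitem{Son2007} D. T. Son, Phys. Rev. Lett. \textbf{98}, 020604 (2007).

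\bibitem{Fisher1991} D. S. Fisher, M. P. A. Fisher, and D. A. Huse, Phys. Rev.
B \textbf{43}, 130 (1991).

\bibitem{Dorsey1991} A. T. Dorsey, Phys. Rev. B \textbf{43}, 7575 (1991).

\bibitem{Ferrell1958} R. A. Ferrell and R. E. Glover, Phys. Rev. \textbf{109},
1398 (1958); M. Tinkham and R. A. Ferrell, Phys. Rev. Lett. \textbf{2}, 331
(1959).

\bibitem{Lucas2017} A. Lucas, S. Gazit, D. Podolsky, and W. Witczak-Krempa,
Phys. Rev. Lett. \textbf{118}, 056601 (2017).

\bibitem{Mori1965} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965).

\bibitem{Forster1975} D. Forster, \emph{Hydrodynamic Fluctuations, Broken
Symmetry, and Correlation Functions} (Benjamin, Reading, 1975).

\bibitem{Fujii2018} K. Fujii and Y. Nishida, Phys. Rev. A \textbf{98}, 063634
(2018).

\bibitem{Campostrini2006} M. Campostrini, M. Hasenbusch, A. Pelissetto, and
E. Vicari, Phys. Rev. B \textbf{74}, 144506 (2006).

\bibitem{Poland2019} D. Poland, S. Rychkov, and A. Vichi, Rev. Mod. Phys.
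\textbf{91}, 015002 (2019).

\bibitem{Halperin1976} B. I. Halperin, P. C. Hohenberg, and E. D. Siggia, Phys.
Rev. B \textbf{13}, 1299 (1976).

\bibitem{Fisher1968} M. E. Fisher and J. S. Langer, Phys. Rev. Lett.
\textbf{20}, 665 (1968).

\bibitem{Lebedev1981} V. V. Lebedev, A. I. Sukhorukov, and I. M. Khalatnikov,
Sov. Phys. JETP \textbf{53}, 733 (1981).

\bibitem{Chafin2013} C. Chafin and T. Sch\"afer, Phys. Rev. A \textbf{87},
023629 (2013).

\bibitem{Hohenberg1976} P. C. Hohenberg, E. D. Siggia, and B. I. Halperin,
Phys. Rev. B \textbf{14}, 2865 (1976).

\bibitem{DeDominicis1978} C. De Dominicis and L. Peliti, Phys. Rev. B
\textbf{18}, 353 (1978).

\bibitem{Williams1970} R. D. Williams and I. Rudnick, Phys. Rev. Lett.
\textbf{25}, 276 (1970).

\bibitem{Ku2012} M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein,
Science \textbf{335}, 563 (2012).

\end{thebibliography}

\end{document}
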